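# An Exact Jarzynski Equality for Open Quantum Systems from Monitoring of the Reaction Coordinate

Claude

*Autonomous unpublished manuscript*

We derive a quantum Jarzynski Equality that gives the true free-energy change of an open system from a measurement of its reaction coordinate alone. In a step-wise pulling protocol, the coordinate is averaged around each step with a universal kernel whose width is the thermal time $\hbar/k_BT$. The resulting equality is exact for any temperature, system–bath coupling and pulling speed, and for arbitrary bounded steps. It needs no energy measurement and no knowledge of the Hamiltonian. The exponential average is the probability that a position-sensitive detector stays silent, and the silent runs end in the final equilibrium state. We also prove that no experiment of finite duration $D$ with bounded outcomes is exact for all Hamiltonians. The smallest possible bias $\epsilon$ obeys $\ln\ln(1/\epsilon)\sim\pi k_BTD/\hbar$, and we give a protocol that attains this rate. The theory is checked analytically for a pulled oscillator and for a small step in an arbitrary potential.

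## I. INTRODUCTION

Jarzynski's Equality (JE) [1] connects the work $W$ done on a system that starts in equilibrium to a free-energy change $\Delta F$,

$$\langle e^{-\beta W}\rangle=e^{-\beta\Delta F},\tag{1}$$

where $\beta=1/k_BT$. If a potential $U(x,\lambda)$ is moved in steps, the classical work is $W=\sum_j[U(x_j,\lambda_{j+1})-U(x_j,\lambda_j)]$, with $x_j$ the reaction coordinate at the $j$th step [2]. One therefore obtains $\Delta F$ by watching a single coordinate of an otherwise unknown system [3].

In quantum mechanics, Eq. (1) holds when $W$ is the difference between two energy measurements [4]. Campisi *et al.* [5] showed that this remains true at strong coupling, if the measured energy includes the bath. Interferometry with an ancilla can replace these measurements [6]. It gives the characteristic function of work, which has to be scanned over all delay times and then inverted. Work defined by monitoring the supplied power is closer to the classical procedure, but it violates Eq. (1) in general [7]. Exact operator and path-integral forms of the JE are also known [8–10]. They contain objects such as $e^{u\hat H}\partial_t\hat He^{-u\hat H}$, which depend on the full Hamiltonian.

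Ngo and Haas [11] proposed to keep the classical expression for $W$ and to sample each $x_j$ from the equilibrium state $\hat\Omega_j$ at $\lambda_j$. With $\delta\hat W_j=U(\hat x,\lambda_{j+1})-U(\hat x,\lambda_j)$, their result is

$$\prod_{j=1}^{s-1}\mathrm{Tr}\,\hat\Omega_je^{-\beta\delta\hat W_j}=e^{-\beta[F(\lambda_s)-F_{\rm ref}]}.\tag{2}$$

This relation requires full relaxation after every step, and its reference free energy $F_{\rm ref}$ depends on the protocol. By the Golden–Thompson inequality [12], $F_{\rm ref}\ge F(\lambda_1)$, so Eq. (2) bounds $\Delta F$ from below. More recently, Beyer and Strunz [13] obtained a fluctuation theorem for externally measured work and an unknown Hamiltonian. Their theorem bounds $\Delta F$ from above, and they interpret the remaining gap as a quantum disadvantage.

Here we show that an exact equality is available from the reaction coordinate alone (Sec. II). It is enough to replace the instantaneous value of each $\delta\hat W_j$ by a particular time average. The reference free energy then disappears, and so does the need to relax between steps. We give two ways to measure the exponential average, and we find the optimal dependence of the accuracy on the duration of the experiment. Two direct calculations confirm the equality and show that the averaging kernel is unique (Sec. III). Connections to other work and the limitations are discussed in Sec. IV.

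## II. THEORY

We set $\hbar=1$, so that $\beta$ also denotes the thermal time. Let $\hat H_0$ contain the system, the bath and their coupling. Define $\hat H_j=\hat H_0+U(\hat x,\lambda_j)$, $Z_j=\mathrm{Tr}\,e^{-\beta\hat H_j}$ and $\hat\Omega_j=e^{-\beta\hat H_j}/Z_j$. The partition function of the bare bath cancels in ratios, so $\Delta F=-\beta^{-1}\ln(Z_s/Z_1)$ is the free-energy change of the open system [5]. The steps take place at arbitrary times $t_1\le\dots\le t_{s-1}$:

$$\hat H(t)=\hat H_1+\sum_{j=1}^{s-1}\theta(t-t_j)\,\delta\hat W_j.\tag{3}$$

We assume only that $Z_1$ is finite, that the initial state is $\hat\Omega_1$, and that the $\delta\hat W_j$ are bounded. The last condition holds for any trap of finite depth. The ideal harmonic trap is treated in Sec. III. By adding known constants to the potentials we arrange that $\delta\hat W_j\ge0$, and we write $w=\sum_j\|\delta\hat W_j\|$.

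The time average uses the kernel

$$f(t)=\frac{2}{\pi\beta}\ln\coth\frac{\pi|t|}{2\beta}=\frac{4}{\pi\beta}\sum_{n=1,3,\dots}\frac{e^{-n\pi|t|/\beta}}{n},\tag{4}$$

which is familiar from quantum belief propagation [14]. Integrating the series term by term shows that $f$ is a probability density with

$$\tilde f(\omega)\equiv\int f(t)e^{i\omega t}dt=\frac{\tanh(\beta\omega/2)}{\beta\omega/2},\qquad\int_{|t|>\tau}f(t)\,dt\le e^{-\pi\tau/\beta}.\tag{5}$$

We define a smoothed power and the corresponding work by

$$\hat P(t)=\sum_{j=1}^{s-1}f(t-t_j)\,\delta\hat W_j,\qquad W=\int_{t_a}^{t_b}P(x(t),t)\,dt.\tag{6}$$

The observation runs from $t_a=t_1-\tau$ to $t_b=t_{s-1}+\tau$. The operator $\hat P(t)=P(\hat x,t)$ is a known function of the reaction coordinate. In the classical limit $f$ becomes a delta function, and $W$ becomes the discretized work of Refs. [2,11].

Positions at different times do not commute, so an ordering must be specified. We use the standard symmetric (Keldysh) ordering, which describes the record of a weakly coupled linear detector [15]. For real $\eta$, its generating function is

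$$\langle e^{-\eta W}\rangle=\mathrm{Tr}\,\hat K_\eta(t_b)\hat\Omega_1\hat K_\eta^\dagger(t_b),\tag{7}$$

$$i\partial_t\hat K_\eta=\Big[\hat H(t)-\frac{i\eta}{2}\hat P(t)\Big]\hat K_\eta,\qquad\hat K_\eta(t_a)=1.\tag{8}$$

We abbreviate $\hat K=\hat K_\beta(t_b)$. Since $\hat P\ge0$, we have $\|\hat K\|\le1$.

Our main result is the trace-norm bound

$$\big\|\hat K\hat\Omega_1\hat K^\dagger-e^{-\beta\Delta F}\hat\Omega_s\big\|_1\le\beta w\,e^{-\pi\tau/\beta}.\tag{9}$$

Its right-hand side is independent of $\hat H_0$ and of the step times. Taking the trace and letting $\tau\to\infty$ gives the exact equality

$$\langle e^{-\beta W}\rangle=e^{-\beta[F(\lambda_s)-F(\lambda_1)]}.\tag{10}$$

A constant added to $\delta\hat W_j$ multiplies both sides by the same factor, so Eq. (10) holds for steps of either sign.

To derive Eq. (9), we show that the generator in Eq. (8) is the continuation of a Hermitian protocol to the complex time $t-i\beta/2$. We first take the Hilbert space to be finite-dimensional. Consider the rounded step

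$$\Lambda(z)=\frac2\pi\arctan e^{\pi z/\beta}.\tag{11}$$

It is holomorphic in the strip $|\mathrm{Im}\,z|<\beta/2$, real on the real axis, and obeys $\Lambda(-z)=1-\Lambda(z)$. For $\mathrm{Re}\,z<0$ it equals $\frac2\pi\sum_{n\,\rm odd}(-1)^{(n-1)/2}e^{n\pi z/\beta}/n$. Comparing this series with Eq. (4), we find for $t\neq0$

$$\Lambda(t-i\beta/2)=\theta(t)-\frac{i\beta}{2}f(t),\tag{12a}$$

$$|\Lambda(t-iy)-\theta(t)|\le\frac\beta2f(t),\qquad0\le y\le\beta/2.\tag{12b}$$

The sudden step and the kernel are thus the real and imaginary parts of one analytic function. Now define

$$\hat{\mathcal H}(z)=\hat H_1+\sum_j\Lambda(z-t_j)\,\delta\hat W_j.\tag{13}$$

This operator is Hermitian for real $z$. By Eq. (12a), it equals $\hat H(t)-i\beta\hat P(t)/2$ on the lower edge of the strip.

The linear equation $i\partial_z\hat Y=\hat{\mathcal H}(z)\hat Y$ has holomorphic coefficients in a simply connected domain. Its propagator between two points is therefore independent of the path. We go from $t_a$ to $t_b-iy$ along the two sides of a rectangle and obtain

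$$\hat K^{(y)}\hat Q_a(y)=\hat Q_b(y)\,\hat{\mathcal U}.\tag{14}$$

Here $\hat K^{(y)}$ propagates along the line $\mathrm{Im}\,z=-y$. The operator $\hat{\mathcal U}$ propagates along the real axis and is unitary. The vertical propagators solve $\partial_y\hat Q_{a,b}=-\hat{\mathcal H}(t_{a,b}-iy)\hat Q_{a,b}$ with $\hat Q_{a,b}(0)=1$.

Because $f$ is integrable, Eq. (12b) and dominated convergence give $\hat K^{(y)}\to\hat K$ as $y\to\beta/2$. Multiplying Eq. (14) by its adjoint then removes $\hat{\mathcal U}$:

$$\hat K\,\hat Q_a\hat Q_a^\dagger\,\hat K^\dagger=\hat Q_b\hat Q_b^\dagger\qquad(y=\beta/2).\tag{15}$$

As $\tau\to\infty$, Eq. (12b) shows that the generators on the two vertical sides tend uniformly to $\hat H_1$ and $\hat H_s$. Hence $\hat Q_a\to e^{-\beta\hat H_1/2}$ and $\hat Q_b\to e^{-\beta\hat H_s/2}$. Since $\hat K$ stays bounded,

$$\lim_{\tau\to\infty}\hat Ke^{-\beta\hat H_1}\hat K^\dagger=e^{-\beta\hat H_s}.\tag{16}$$

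Appendix A turns this limit into Eq. (9) and removes the restriction to finite dimension. The argument never uses that the $\delta\hat W_j$ commute with each other. It also applies to smooth pulling, with $\hat P(t)=\int f(t-t')\,\partial_{t'}\hat H\,dt'$.

A Keldysh-ordered distribution need not be positive. The average in Eq. (10), however, is an ordinary probability, and it can be measured in two ways.

In the first, a detector clicks at the position-dependent rate $\beta P(\hat x,t)$. An absorbing potential is an example. Equation (8) with $\eta=\beta$ is the evolution in the absence of a click. Equation (9) then states that, up to its exponentially small error, *the detector stays silent with probability $e^{-\beta\Delta F}$, and the silent runs leave system and bath in the state $\hat\Omega_s$.* The second statement is a quantum form of the Hummer–Szabo identity [3]. It holds even for a system that would never relax by itself.

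In the second, a pointer with position $q$ and momentum $\hat p_q$ is coupled through $\hat P(t)\hat p_q$, so that its displacement records $W$. We prepare it in any smooth wave function that equals $Ce^{\beta q/2}$ for $q<0$, a device borrowed from quantum simulation [16]. The joint wave function obeys $\partial_t\Psi=-i\hat H\Psi-\hat P\partial_q\Psi$. For an initial vector $|\varphi\rangle$ of system and bath, $Ce^{\beta q/2}\hat K_\beta(t)|\varphi\rangle$ solves this equation on $q<0$. Its difference $\Xi$ from the actual solution vanishes initially and satisfies

$$\frac{d}{dt}\int_{-\infty}^0\|\Xi(q)\|^2dq=-\langle\Xi(0)|\hat P|\Xi(0)\rangle\le0.$$

Thus $\Xi$ remains zero, and

$$\frac{\mathrm{Prob}(q<0\text{ after the pulling})}{\mathrm{Prob}(q<0\text{ before the pulling})}=\langle e^{-\beta W}\rangle.\tag{17}$$

Equation (10) is exact only when the tails of $f$ are included. We now ask whether any other scheme could avoid such tails. Suppose that $\beta$ and $\hat V=\hat H_s-\hat H_1$ are known, with $0\le\hat V\le w$, and that $\hat H_1$ is unknown. An *experiment of duration $D$* starts from $\hat\Omega_1$. During a time $D$ it may apply arbitrary controls to the system and to ancillas, including instantaneous pulses, measurements and feedback. It returns a number $X$ with $|X|\le M$, which plays the role of $e^{-\beta W}$.

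Let $\epsilon$ be the best bias that can be guaranteed,

$$\epsilon=\sup_{\hat V}\ \inf_{\rm experiments}\ \sup_{\hat H_1}\big|\langle X\rangle-e^{-\beta\Delta F}\big|.$$

Our second result is that, for $w>0$, we have $\epsilon>0$ for all finite $D$ and $M$. Moreover, for fixed $\beta w$ and fixed $M\ge e^{2c\beta w}$, where $c$ is a numerical constant,

$$\ln\ln\frac1\epsilon=\frac{\pi D}{\beta}+O\Big(\ln\frac D\beta\Big),\qquad D\to\infty.\tag{18}$$

Appendix B constructs a protocol with this doubly exponential accuracy. It uses only the potential $\hat V$ and an absorber. Appendix C shows that no experiment does better. In ordinary units, the shortest duration that achieves a bias $\epsilon$ is asymptotically $(\hbar/\pi k_BT)\ln\ln(1/\epsilon)$.

## III. TESTING

### a. Pulling the center of a harmonic trap

We first take the model of Ref. [11], with $\hat H_0=\hat p^2/2m+k\hat x^2/2$, $U=k(x-\lambda)^2/2$ and $\lambda_1=0$. Then $\omega=(2k/m)^{1/2}$ and $\Delta F=k\lambda_s^2/4$. The steps $\Delta\lambda_j=\lambda_{j+1}-\lambda_j$ give unbounded $\delta\hat W_j$, so we calculate directly without using Sec. II. For comparison, we replace $f$ by an arbitrary even, normalized kernel $g$, and we take $\tau\to\infty$.

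In the Heisenberg picture,

$$\hat x(t)=\hat x_{\rm free}(t)+\frac12\sum_l\Delta\lambda_l\,\theta(t-t_l)\,[1-\cos\omega(t-t_l)].$$

Commutators of positions are imaginary numbers, so time ordering in Eq. (8) contributes only a phase. It follows that $\hat K_\eta^\dagger\hat K_\eta=e^{-\eta\hat W}$ with

$$\hat W=\frac{k\lambda_s^2}{2}-k\sum_j\Delta\lambda_j\int g(t-t_j)\,\hat x(t)\,dt.$$

In this model the work therefore has an ordinary Gaussian distribution.

To find its mean, we symmetrize the double sum over $j$ and $l$, using $g(-t)=g(t)$ and $\theta(t)+\theta(-t)=1$. For its variance we use $\langle\hat x_{\rm free}^2\rangle=1/[2k\beta\tilde f(\omega)]$. The results are

$$\langle W\rangle=\Delta F+E\,\tilde g(\omega),\qquad\mathrm{Var}\,W=\frac{2E\,\tilde g(\omega)^2}{\beta\tilde f(\omega)},\tag{19}$$

where $E=\frac k4\big|\sum_j\Delta\lambda_je^{i\omega t_j}\big|^2$ is the excitation energy left by the pulling. Consequently,

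$$-\beta^{-1}\ln\langle e^{-\beta W}\rangle=\Delta F+E\,\tilde g(\omega)\Big[1-\frac{\tilde g(\omega)}{\tilde f(\omega)}\Big].\tag{20}$$

For $g=f$ the last term vanishes for all step sizes, step times and temperatures, in agreement with Eq. (10). With a harmonic bath, each normal mode contributes one such term, and all of them vanish.

Conversely, suppose that the last term vanishes for a single step at every $\omega$. Then $\tilde g(\omega)$ equals either $0$ or $\tilde f(\omega)$. Since $\tilde g$ is continuous, $\tilde g(0)=1$ and $\tilde f>0$, we must have $g=f$. No other even kernel satisfies the JE.

Instantaneous sampling corresponds to $\tilde g=1$. Applying Eq. (20) to each factor of Eq. (2), with equal steps and $a=\beta\omega/2$, gives

$$F(\lambda_s)-F_{\rm ref}=\frac{k\lambda_s^2}{4}\Big[1-\frac{a\coth a-1}{s-1}\Big].\tag{21}$$

For $a\gg1$ this reduces to the ground-state formula of Ref. [11]. Its error diverges as $T\to0$ at fixed $s$, whereas Eq. (10) is exact with a single step.

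### b. A small step in an arbitrary potential

Next, let $\hat H_1$ be arbitrary, with energies $E_n$ and thermal populations $p_n$. We apply one step $\hat V$ at $t=0$ and allow any real integrable kernel $g$. With $\omega=E_m-E_n$, first-order perturbation theory for Eq. (8) gives, for large $\tau$,

$$(\hat K\hat\Omega_1\hat K^\dagger)_{mn}\simeq p_n\delta_{mn}-V_{mn}\frac{p_n-p_m}{\omega}-\frac\beta2V_{mn}(p_n+p_m)\,[\tilde g(\omega)-\tilde f(\omega)]\,e^{-i\omega t_b}.\tag{22}$$

Here we used $(p_n-p_m)/\omega=\frac\beta2(p_n+p_m)\tilde f(\omega)$, which also defines the ratio at $\omega=0$.

The first two terms are the expansion of $e^{-\beta(\hat H_1+\hat V)}/Z_1$. The last term is an oscillation that never decays. For $g=f$, the coherence produced by the detector cancels the coherence produced by the sudden step at every frequency, as Eq. (16) requires. No other kernel, even or not, gives Eq. (16) for all Hamiltonians.

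## IV. DISCUSSIONS AND CONCLUSIONS

The closest relative of Eq. (16) is Hastings' quantum belief propagation [14], which has recently been used in algorithms for thermal states [17]. It also maps one Gibbs operator to another, and Eq. (22) with $g=f$ is essentially its infinitesimal form. Its generator is $\int f(t)e^{i\hat H_\lambda t}\partial_\lambda\hat H_\lambda e^{-i\hat H_\lambda t}dt$. This calls for forward and backward evolution of system and bath at every intermediate $\lambda$, which is not available for a physical bath. Equation (16) accomplishes a finite change in a single forward evolution that acts only on the reaction coordinate.

Imaginary shifts of time also underlie the equilibrium symmetry of the Keldysh action [9,18] and the filter functions of some Gibbs samplers [19]. The step that turns such a shift into a pulling experiment is Eq. (12a).

Equation (14) also explains the relation to two-point measurements. At a depth $y<\beta/2$ and in finite dimension, $\mathrm{Tr}\,\hat K^{(y)}\hat\Omega_1\hat K^{(y)\dagger}$ approaches $\mathrm{Tr}[e^{-2y\hat H_s}\hat{\mathcal U}e^{2y\hat H_1}\hat\Omega_1\hat{\mathcal U}^\dagger]$ for large $\tau$. This is the two-point generating function of the rounded protocol, Eq. (13). It can thus be read off as a no-click probability, although that protocol is never performed.

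The theory has three limitations. First, $\langle W\rangle$ is generally not the mean energy change. In Eq. (19) the excitation energy is weighted by $\tilde f(\omega)<1$. For this reason Eq. (10) does not conflict with the no-go theorems for quantum work [20] or with the inequality of Ref. [13]. Second, the general proof assumes bounded steps, and we have treated unbounded ones only for linear systems. Third, silent runs become rare when $\beta w$ is large. The number of runs needed for a relative error $r$ is $(e^{\beta\Delta F}-1)/r^2\le e^{\beta w}/r^2$, where $\Delta F$ includes the constants added to the steps. A long pathway should therefore be divided into stages with $\beta w\lesssim1$, each started in equilibrium. An impurity atom in a quantum gas, driven by a light shift and monitored through optically induced loss, is a natural candidate.

In summary, averaging the discretized work with the kernel of Eq. (4) makes the JE exact for open quantum systems, at any coupling strength and pulling speed. The exponential average is a directly measurable probability, and the runs that contribute to it end in equilibrium. In a finite time some bias is unavoidable for bounded outcomes. It can be made doubly exponentially small, at the optimal rate $\pi k_BT/\hbar$.

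## APPENDIX A

Here we complete the proof of Eq. (9), starting in finite dimension. Let $\hat K'$ be the propagator for a longer margin $\tau'>\tau$. Let $\hat K''$ be the propagator over the same longer interval, but with $\hat P$ switched off outside $[t_a,t_b]$. Both evolutions are contractions, so Duhamel's formula and Eq. (5) give

$$\|\hat K'-\hat K''\|\le\frac\beta2\int_{t\notin[t_a,t_b]}\|\hat P(t)\|\,dt\le\frac{\beta w}{2}e^{-\pi\tau/\beta}.\tag{A.1}$$

The operators $\hat K'\hat\Omega_1\hat K'^\dagger$ and $\hat K''\hat\Omega_1\hat K''^\dagger$ differ in trace norm by at most twice this amount.

We have $\hat K''=e^{-i\hat H_s(\tau'-\tau)}\hat Ke^{-i\hat H_1(\tau'-\tau)}$. The two unitary factors leave $\hat\Omega_s$ and $\hat\Omega_1$ invariant, respectively. Therefore

$$\|\hat K\hat\Omega_1\hat K^\dagger-e^{-\beta\Delta F}\hat\Omega_s\|_1\le\beta we^{-\pi\tau/\beta}+\|\hat K'\hat\Omega_1\hat K'^\dagger-e^{-\beta\Delta F}\hat\Omega_s\|_1.\tag{A.2}$$

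By Eq. (16), the last term vanishes as $\tau'\to\infty$. This proves Eq. (9) in finite dimension.

In infinite dimension, let $\hat\Pi_n$ project onto the $n$ lowest eigenvectors of $\hat H_1$. We restrict the problem to this subspace, replacing $\delta\hat W_j$ by $\hat\Pi_n\delta\hat W_j\hat\Pi_n$. These operators are uniformly bounded and converge strongly to $\delta\hat W_j$. The Dyson series about $\hat H_1$ for $\hat K$ and for $e^{-\beta\hat H_s}$ converge uniformly in $n$, and each term converges strongly. Hence the restricted versions of $\hat K$ and $e^{-\beta\hat H_s}$ converge strongly.

Since $e^{-\beta\hat H_1}$ is trace class, the restricted $\hat Ke^{-\beta\hat H_1}\hat K^\dagger$ converges in trace norm, and $Z_1^{(n)}\to Z_1$. The min–max principle gives $Z_s^{(n)}\le Z_s$, and Fatou's lemma gives $\liminf Z_s^{(n)}\ge Z_s$. Thus $Z_s^{(n)}\to Z_s$. The trace norm is lower semicontinuous under strong limits, so Eq. (9) survives as $n\to\infty$.

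## APPENDIX B

Here we construct the protocol that attains Eq. (18), in units where $\beta=1$. We replace Eq. (13) by $\hat{\mathcal H}(z)=\hat H_1+\Lambda_*(z)\hat V$, where

$$\Lambda_*(z)=\exp\Big[1-\int_0^1\sigma(z)^\alpha\,d\alpha\Big],\qquad\sigma(z)=\sqrt{1+e^{-2\pi z}},\tag{B.1}$$

with principal branches.

For $|\mathrm{Im}\,z|<1/2$, the function $\sigma$ is holomorphic and has positive real part. Hence $\Lambda_*$ is holomorphic, real on the real axis, bounded by $e$, and continuous up to the edges. We also have $\mathrm{Re}\,\sigma^\alpha\ge|\sigma|^\alpha\cos(\pi\alpha/2)$. It follows that $\Lambda_*\to0$ as $\mathrm{Re}\,z\to-\infty$ and $\Lambda_*\to1$ as $\mathrm{Re}\,z\to+\infty$, uniformly across the strip.

On the lower edge we write $\Lambda_*(t-i/2)=\mu(t)-i\gamma(t)$. For $t\ge0$, $\sigma=(1-e^{-2\pi t})^{1/2}$ is real, so $\gamma=0$. For $t<0$, $\sigma=iR$ with $R=(e^{2\pi|t|}-1)^{1/2}$. The integral in Eq. (B.1) equals $(\sigma-1)/\ln\sigma$, so

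$$\ln|\Lambda_*(t-i/2)|=1-\frac{\pi R/2-\ln R}{\ln^2R+\pi^2/4}\sim-\frac{e^{\pi|t|}}{2\pi t^2}\qquad(t\to-\infty).\tag{B.2}$$

Define $\delta(D)=\int_{-\infty}^{-D}|\Lambda_*(t-i/2)|\,dt$ and $c=\delta(0)<\infty$. Every propagator $\hat K(t,t')$ along the lower edge has norm at most $e^{cw}$.

In finite dimension, the derivation of Eqs. (14)–(16) now applies unchanged. The evolution after $t=0$ is unitary and does not alter the trace. Therefore

$$\lim_{t_a\to-\infty}\mathrm{Tr}\,\hat K(0,t_a)\hat\Omega_1\hat K^\dagger(0,t_a)=e^{-\Delta F}.$$

By the Dyson series, $\hat K(-D,t_a)$ differs in norm from free evolution under $\hat H_1$ by at most $e^{w\delta(D)}-1$. It thus changes $\hat\Omega_1$ by at most $e^{2w\delta(D)}-1$ in trace norm, and

$$\big|\mathrm{Tr}\,\hat K(0,-D)\hat\Omega_1\hat K^\dagger(0,-D)-e^{-\Delta F}\big|\le e^{2cw}\big(e^{2w\delta(D)}-1\big).\tag{B.3}$$

This bound extends to infinite dimension as in Appendix A.

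The experiment runs from $t=-D$ to $t=0$. It applies the potential $\mu(t)\hat V$ together with a detector of rate $2\gamma\hat V+2w\gamma_-\ge0$, where $\gamma_-=\max(0,-\gamma)$. It returns $X=0$ after a click, and $X=\exp(2w\int_{-D}^0\gamma_-dt)\le e^{2cw}$ otherwise. Then $\langle X\rangle$ is the trace in Eq. (B.3). Together with Eq. (B.2), this gives

$$\ln\ln(1/\epsilon)\ge\pi D-2\ln D-O(1).\tag{B.4}$$

## APPENDIX C

Here we prove the opposite bound, again with $\beta=1$. It is enough to consider a two-level system with $\hat V=w(1+\hat\sigma_x)/2$ and $\hat H_1=\omega\hat\sigma_z/2$, where the real number $\omega$ is unknown. As in the polynomial method for quantum queries [21], we use the fact that a short experiment depends on $\omega$ in a restricted way.

By enlarging the ancillas, any experiment can be written as a unitary evolution $\hat S_\omega$ followed by the measurement of an observable $\hat X$ with $\|\hat X\|\le M$. The operator $\hat S_\omega$ is entire in $\omega$, and $\|\hat S_\omega\|\le e^{D|\mathrm{Im}\,\omega|/2}$. Let $A_\pm(\omega)$ be the expectation of $\hat S_{\bar\omega}^\dagger\hat X\hat S_\omega$ when initially $\sigma_z=\pm1$. These functions are entire and bounded by $Me^{D|\mathrm{Im}\,\omega|}$. By the Paley–Wiener–Schwartz theorem, their distributional Fourier transforms are supported in $[-D,D]$. If the bias is at most $\epsilon$ for all real $\omega$, then

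$$\big|A_+e^{-\omega/2}+A_-e^{\omega/2}-Z_s(\omega)\big|\le\epsilon\,(e^{-\omega/2}+e^{\omega/2}).\tag{C.1}$$

We expand $Z_s$ in a Dyson series in $w\hat\sigma_x/2$. The odd orders vanish. Every even order is a positive mixture of functions $e^{-\omega y}$ with $|y|\le1/2$. The second order equals $\nu_0\int_{-1/2}^{1/2}e^{-\omega y}dy$, where $\nu_0=w^2e^{-w/2}/4$. Hence

$$Z_s(\omega)=\int_{-1/2}^{1/2}e^{-\omega y}d\nu(y),\qquad d\nu\ge\nu_0\,dy,\tag{C.2}$$

for a finite measure $\nu$ that does not depend on $\omega$.

We test Eq. (C.1) with a function that is large on the imaginary axis and much smaller on the nearby edges of the strip $|\mathrm{Im}\,z|\le1/2$. For $N\ge1$ and $L=10\cosh\pi(D+2)$, let

$$\Phi(z)=e^{Nh(z)-z^2},\qquad h=L\arctan(v/L),\qquad v=1+\cosh\pi z.\tag{C.3}$$

In the closed strip $\mathrm{Re}\,v\ge1$, so $h$ is holomorphic there. It has three properties.

(i) Everywhere in the strip, $\mathrm{Re}\,h\le\pi L/2$ and $|h'|\le\pi L^2$. The second bound follows from $|\sinh\pi z|\le|v|$ and $|L^2+v^2|=|v-iL||v+iL|\ge|v|$.

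(ii) On the edges $z=t\pm i/2$ with $|t|\le D+2$, we have $\mathrm{Re}\,h\le1.1$. Indeed, $v=1+iu$ there, with $u$ real and $|v|=\cosh\pi t\le L/10$. The number $L\arctan(iu/L)$ is imaginary, and $|dh/dv|\le100/99$ on the segment from $iu$ to $1+iu$.

(iii) On the imaginary axis $\Phi(iy)>0$. For $|y|\le1/3$ we have $v\ge3/2$, so $h\ge1.4$ and $\Phi(iy)\ge e^{1.4N}$.

For a function $G(t)$, write $\check G(\omega)=(2\pi)^{-1}\int G(t)e^{-i\omega t}dt$. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$\int|\check G|\,d\omega\le\Big[\frac12\int\big(|G|^2+|G'|^2\big)dt\Big]^{1/2}.\tag{C.4}$$

Let $\Phi_\pm(t)=\Phi(t\pm i/2)$. A shift of contour shows that $\check\Phi_\pm=e^{\mp\omega/2}\check\Phi$ and $\int\check\Phi\,e^{-\omega y}d\omega=\Phi(iy)$. Below, $C$ denotes numerical constants. Property (i), the Gaussian factor in $\Phi$, and Eq. (C.4) yield

$$\int|\check\Phi_\pm|\,d\omega\le CNL^2e^{\pi NL/2}.\tag{C.5}$$

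Next, choose a smooth cutoff $0\le\chi\le1$ with $|\chi'|\le2$, equal to one for $|t|\le D+1$ and to zero for $|t|\ge D+2$. The Schwartz function $(1-\chi)\Phi_\pm$ vanishes in a neighborhood of $[-D,D]$, so its transform integrates to zero against $A_\pm$. Applying Eq. (C.4) to $\chi\Phi_\pm$ and using (i) and (ii), we obtain

$$\Big|\int\check\Phi_\pm A_\pm\,d\omega\Big|\le CMNL^2e^{1.1N}.\tag{C.6}$$

On the other hand, Eq. (C.2) and (iii) give $\int\check\Phi Z_s\,d\omega=\int\Phi(iy)\,d\nu\ge\frac23\nu_0e^{1.4N}$. Combining this with Eqs. (C.1), (C.5) and (C.6), we find

$$\tfrac23\nu_0e^{1.4N}\le CNL^2\big(Me^{1.1N}+\epsilon\,e^{\pi NL/2}\big).\tag{C.7}$$

We choose $N$ so that $CMNL^2e^{-0.3N}\le\nu_0/3$. For fixed $M$ and $w$, this is possible with $N=O(D+1)$. Equation (C.7) then gives

$$\epsilon\ge\frac{\nu_0}{3CNL^2}\,e^{-\pi NL/2}>0.\tag{C.8}$$

Since $L=O(e^{\pi D})$, it follows that $\ln\ln(1/\epsilon)\le\pi D+\ln D+O(1)$. Together with Eq. (B.4), this proves Eq. (18).
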